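\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact Asymptotics of Topology and Traffic on Weighted Technological Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The traffic-driven model of weighted networks adds about $W$ units of weight between existing vertices for each new vertex with $m$ links. It has been credited with a nonlinear strength-degree relation, finite clustering and negative assortativity. We determine its large-size behavior rigorously. With $\delta=m/(m+2W)$, the ratio of degree to strength tends to one, the clustering coefficient and the fraction of links of any weight $w\ge2$ decay as $N^{-\delta}\ln N$, and the assortativity decays as $N^{-\delta/(1+\delta)}$. All amplitudes are obtained. We then prove that clustering survives when the traffic per step grows logarithmically. For $W_t\sim m\ln t/(2\lambda)$ it converges to $\Gamma(1+\lambda)^2/\Gamma(1+2\lambda)$, whereas slower growth gives zero.
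\end{abstract}

\maketitle

Communication and transport systems are described both by their links and by the load that the links carry. The weight $w_{ij}$ records the load between vertices $i$ and $j$. The degree $k_i$ counts the neighbors of $i$, and the strength is $s_i=\sum_jw_{ij}$. Airport data show broad distributions of these quantities, together with a relation $s\propto k^\beta$ with $\beta>1$ \cite{air}. The Barab\'asi-Albert model \cite{BA} accounts for broad degrees, and the model of Barrat, Barth\'elemy and Vespignani \cite{BBV} adds evolving weights, but has $\beta=1$. Wang, Wang, Hu, Yan and Ou \cite{Wang} let every pair of vertices gain weight at a rate proportional to $s_is_j$. They derived the strength exponent $\alpha=2+m/(m+2W)$ in a continuum approximation. Their simulations gave $\beta$ between $1.04$ and $1.30$, and a clustering coefficient $C$ and an assortativity $r$ that appeared to settle at nonzero values. Xie, Wang and Wang \cite{Xie} extended the study numerically and analytically, and also reported a nonlinear strength-degree relation, dense clustering and disassortativity.

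Related models are better understood. Links between old vertices were considered in Ref.~\cite{DM}, and Cooper and Frieze proved power-law degrees for such processes \cite{CF}. Alves, Ribeiro and Sanchis found the decay exponent of their global transitivity, which is a different observable from $C$, also when the rate of link insertion varies in time \cite{ARS}. In static scale-free ensembles with degree exponent $\gamma$, the law $C\propto N^{2-\gamma}\ln N$ is known \cite{CB,HJLS}, as are limit theorems for local clustering and for $r$ \cite{HLS,HHLS}. Merging multiple links in such ensembles is known to bend the relation between $s$ and $k$ \cite{SB}. These works guide our analysis, but do not cover a growing network with strength coupling. Clustering that survives at large size has been obtained from triad formation \cite{HK}, from geometry \cite{JM}, and from static fitnesses of infinite mean \cite{CHG}.

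In this Letter we solve the model of Ref.~\cite{Wang} asymptotically, keeping its exclusion of loops and its cap on probabilities. For constant $W$ we prove that $\beta=1$ and that $C$ and $r$ vanish. We give the exact corrections and the weight distribution in Eqs.~(\ref{ks}), (\ref{Pw}), (\ref{C}) and (\ref{r}). We then find how much traffic is needed for finite clustering. Logarithmic growth is the threshold, and Eq.~(\ref{main}) shows that it yields any prescribed $C\in(0,1)$ from strength coupling alone.

The network starts as a connected simple graph with $N_0\ge2$ vertices and unit weights. Time $t$ is the number of vertices, and vertices are labeled by birth order. Let $S=\sum_is_i$, $x_i=s_i/S$ and $Q=\sum_ix_i^2$. We call $x_i$ the share of $i$. Each step applies two rules independently to the current state.

(i) {\it Reinforcement.} Every pair, linked or not, independently gains one unit of weight with probability
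\begin{equation}
q_{ij}=\min(1,a\,x_ix_j),\qquad a=\frac{2W_t}{1-Q}.
\end{equation}

(ii) {\it Arrival.} A new vertex makes $m\ge2$ independent choices from the distribution $(x_i)$, and places one unit of weight on its link to each choice.

For $W_t=W$ these are the rules of Ref.~\cite{Wang} with $w_0=1$. We have fixed the conventions that updates are simultaneous and that choices may repeat. Throughout, $W_t>0$ is slowly varying, meaning $W_{\lfloor ct\rfloor}/W_t\to1$ for each $c>0$, and
\begin{equation}\label{hyp}
\frac{m\ln t}{2W_t}\to\lambda\in(0,\infty].
\end{equation}
For constant $W$ we write
\begin{gather*}
\kappa=2W+2m,\qquad \delta=\frac{m}{m+2W},\qquad \theta=\frac1{1+\delta},\\
M=N^{1-\delta},\qquad B=\frac{\Gamma(m+1+\delta)}{\Gamma(m)},\qquad
A=\frac{(1-\delta^2)B^2}{\kappa^{2+\delta}}.
\end{gather*}
Note that $\frac12<\theta<1$, $2\theta-1=2W/\kappa$ and $M^\theta=N^{2\theta-1}$. The coefficient $C_N$ is the mean over vertices of $c_v$, the fraction of pairs of neighbors of $v$ that are linked ($c_v=0$ if $k_v<2$). Limits, including those written with $\sim$, are in probability unless stated otherwise. The sign $\lesssim$ hides a constant factor, $\ell=\ln N$, and $\F_t$ is the history up to time $t$.

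{\it Evolution of the shares.}---In this part, means of increments are conditional on $\F_t$. There are no loops, so $x_i\le\frac12$ and $2W_t\le a\le4W_t$. Also $S\ge t$. Write $\sum_{j\ne i}q_{ij}=(a-d_i)x_i$, where
\[
d_i=ax_i+\sum_{j\ne i}\Big(ax_j-\frac1{x_i}\Big)_+,\qquad D=\sum_ix_id_i.
\]
We have $0\le d_i\le a$, and the sum over $j$ vanishes when $ax_i\le2$. Hence $d_i\le(a+a^2)x_i$. Moreover $x_i\ge x_k$ implies $d_i\ge d_k$. Indeed, the terms with $j\ne i,k$ are ordered, and the remaining terms differ by $(x_i-x_k)[a-(ax_ix_k-1)_+/(x_ix_k)]\ge0$. The mean increments are
\[
\E\Delta s_i=(a+m-d_i)x_i,\qquad \E\Delta S=a+2m-D.
\]
The second lies between $2W_t+2m-D$ and $2W_t+2m$, and $\Delta S$ has variance at most $4W_t$. By the martingale strong law, almost surely
\begin{equation}\label{S}
-\sum_{u<t}D_u-O(t^{2/3})\le S_t-\bar S_t\le O(t^{2/3}),
\end{equation}
where $\bar S_t=2\sum_{u<t}(W_u+m)\sim2(W_t+m)t$.

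Next, $\Delta x_i=(\Delta s_i-x_i\Delta S)/(S+\Delta S)$. Replacing the denominator by $S$ causes a total error, summed over $i$, of at most $2(\Delta S/S)^2$. It gives the mean
\begin{equation}\label{dx}
x_i(D-d_i-m)/S.
\end{equation}
Let $f(0)=f'(0)=0$ and $0\le f''\le b$, and put $H=\sum_if(x_i)$. We use Taylor's formula with $\sum_i|\Delta x_i|\le2\Delta S/S$, $\E(\Delta S)^2\lesssim\ln^2t$ and $xf'\ge f$. This gives
\begin{equation}\label{H}
\E\Delta H\le-\frac{mH+V}{S}+O\Big(\frac{b\ln^2t}{t^2}\Big),
\end{equation}
where $V=\sum_ix_if'(x_i)(d_i-D)$ and the error includes the new vertex. Here $V\ge0$, because it is the covariance, under the weights $x_i$, of two nondecreasing functions of $x_i$.

For $t_*\ge2N_0$ put $\Pi_t=\prod_{t_*\le u<t}(1-m/S_u)^{-1}$. Since $S_u\ge2m(u-N_0)$, we have $\Pi_t\lesssim(t/t_*)^{1/2}$. Thus $H_t\Pi_t$ becomes a nonnegative supermartingale after adding a deterministic sequence of size $O(b\ln^2t_*/t_*)$.

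{\bf Lemma 1.} (a) For constant $W$ and $\nu=m/(2\kappa)$, almost surely
\begin{equation}\label{reg}
|S_t/\kappa t-1|+\max_ix_i=O(t^{-\nu}).
\end{equation}
(b) Under (\ref{hyp}), for every $\eps>0$ and uniformly on $N^\eps\le t\le N$, we have $S_t/\bar S_t\to1$ and $\max_ix_i\to0$. The sum of $D_t/S_t$ over this range tends to zero.

{\it Proof.} (a) Take $f=x^2$. Then $Q_t\Pi_t$ is almost surely bounded, and (\ref{S}) gives $\Pi_t\gtrsim t^{m/\kappa}$. So $\max_ix_i=O(t^{-\nu})$. The cap is therefore eventually inactive, after which $\E\Delta S=\kappa$ exactly. Hence $S_t=\kappa t+O(t^{2/3})$.

(b) Take $f=x^2/(x+\rho)$ with $\rho=\ell^{-4}$, $b=2/\rho$ and $t_*=\lceil\ell^8\rceil$. The maximal inequality shows that $\sup_tH_t\Pi_t$ is tight. Since $S_t=O(t\ln t)$, we have $\Pi_{N^\eps}\to\infty$. So $\sup_{t\ge N^\eps}H_t\to0$, also in mean because $H\le1$. This proves the claim on $\max_ix_i\le H+\rho$. Summing (\ref{H}) gives $\sum_{t\ge N^\eps}\E(V_t/S_t)\to0$. From $1-f'=\rho^2/(x+\rho)^2$, $xf'\le2f$ and $d_i\lesssim\ell^2x_i$ we get
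\[
V\ge(1-2H)D-O(\ell^2\rho).
\]
As $\ell^2\rho\sum_{t\le N}1/S_t\to0$, the sum of $D_t/S_t$ vanishes. Applying this with $\eps/2$ gives $\sum_{u<t}D_u\le O(\ell N^{\eps/2})+o(S_t)$, and (\ref{S}) completes the proof. $\square$

{\it Evolution of the strengths.}---Put $g_t=(a+m)/S$ and $G_t=\prod_{N_0\le u<t}(1+g_u)$. Let $Y_i(t)=s_i(t)G_i/G_t$, with $Y_i=m$ before $i$ is born. As in Ref.~\cite{Mori}, we use rising factorials $s^{(p)}=s(s+1)\cdots(s+p-1)$. Given $\F_t$, the increment of $s=s_i$ is a sum of independent Bernoulli variables of total mean at most $gs$. So $\E\binom{\Delta s}{n}\le(gs)^n/n!$, and Newton's difference formula gives
\[
\E(s+\Delta s)^{(p)}\le\sum_n\binom pn(gs)^n(s+n)^{(p-n)}\le(1+g)^ps^{(p)}.
\]
Thus $s_i^{(p)}/G_t^p$ is a supermartingale. For every integer $p\geq1$ and $t\le t'$, uniformly in $i$,
\begin{equation}\label{mom}
\E[Y_i(t')^p|\F_t]\lesssim Y_i(t)^p,\quad \Prob(\sup_tY_i>y)\lesssim y^{-p}.
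\end{equation}

Now follow a vertex from its birth $v\to\infty$ to a time $T=O(v)$. When $W_t$ is not constant, take $v\ge\eps N$ and read $\theta$ as $(2W_v+m)/(2W_v+2m)$. Suppose its strength $s$ is bounded. By Lemma 1, it gains one unit at step $t$ with probability $(1+o(1))\theta s/t$. It gains that unit by reinforcement with a given vertex $i$ with probability $(1+o(1))(2\theta-1)sx_i/t$. A double gain, or a simultaneous gain by two followed vertices, has probability $O(t^{-2})$. Multiplying over steps, the probability of gains exactly at $t_1<\dots<t_n$ is
\begin{equation}\label{path}
(1+o(1))\Big(\frac vT\Big)^{m\theta}\prod_{l=1}^n(m+l-1)\frac{\theta}{t_l}\Big(\frac{t_l}T\Big)^\theta,
\end{equation}
uniformly for bounded $n$. This is the law of a Yule process.

Partners can be prescribed as well. Requiring gain $l$ to come from a set of existing vertices multiplies its factor by $(2\theta-1)/\theta$ times the share of that set. Requiring a choice at birth to lie in the set multiplies (\ref{path}) by the share. Bounds on the share that are known in advance give corresponding bounds on the probability. For finitely many followed vertices, the expressions multiply.

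The estimates used here hold up to a stopping time that exceeds the period of observation with probability tending to one. After that time we let the followed vertices evolve independently with the limiting probabilities. This alters only an event of vanishing probability, and makes (\ref{path}) valid even for rare events.

By (\ref{path}), a vertex born at $uN$ has strength $m+n$ at time $N$ with limiting probability
\[
\pi_n(u)=\binom{m+n-1}{n}u^{m\theta}(1-u^\theta)^n,
\]
and two vertices are asymptotically independent. For constant $W$, integration over $u$ gives the limiting fraction of vertices of strength $s\ge m$:
\begin{equation}\label{Ps}
P(s)=(1+\delta)B\,\frac{\Gamma(s)}{\Gamma(s+2+\delta)}.
\end{equation}
This is a law of the type found in Ref.~\cite{CF}, and it confirms the exponent $\alpha=2+\delta$ of Ref.~\cite{Wang}.

{\it Evolution of the weights.}---From here until the part on growing traffic, $W$ is constant. Let $\tau$ be the first time at which the left side of (\ref{reg}) exceeds $Lt^{-\nu}$. Since $\Prob(\tau=\infty)\to1$ as $L\to\infty$, it suffices to work on $\{\tau>N\}$ with $L$ fixed. We write $\E'$ for expectation restricted to this event, and let constants depend on $L$. Before $\tau$, both $g_t$ and $\E[\Delta s_i|\F_t]/s_i$ equal $(\theta/t)(1+O(t^{-\nu}))$. In particular, $G_t$ is of order $t^\theta$.

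Each added unit of weight is an {\it elementary event}. It is either a reinforcement of $ij$ at step $t$, of conditional probability $\lesssim s_is_j/t^2$, or a choice of $i$ by the newcomer $j$, of conditional probability $\lesssim s_i/j$. The next bound refines one used for triangles in Ref.~\cite{ARS}.

{\bf Lemma 2.} For a fixed number of distinct elementary events, $\E'$ of the product of their indicators is $\lesssim$ the product of the above bounds, with each $s_i(t)$ replaced by $(t/i)^\theta$. One may also insert positive powers of the $s_i(N)$, or divide an indicator by a strength occurring in its bound. The same replacement is then made in these factors.

{\it Proof.} Before $\tau$, $s_i(t)\lesssim Y_i(t)(t/i)^\theta$. Condition backwards in time. Between event times, H\"older's inequality and (\ref{mom}) bound the conditional mean of a monomial in the $Y_i$ by a constant times its earlier value. At an event time, distinct events are independent or exclusive, and given them $\Delta S$ has bounded moments. So the monomial changes by a bounded factor in mean, and is multiplied by the probability bounds, which form another monomial. At time $N_0$ all $Y_i$ are bounded. $\square$

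Put $y_{ij}=(M/ij)^\theta$. Summing Lemma 2 over event times gives
\begin{equation}\label{w}
\E'w_{ij}\lesssim y_{ij},\qquad \E'\binom{w_{ij}}2\lesssim y_{ij}^2,
\end{equation}
and products of such bounds for distinct pairs. Initial links are harmless, since they have $y_{ij}\gtrsim1$. It follows that $\E'(w_{ij}-1)_+\lesssim y_{ij}\min(1,y_{ij})$.

For $K\geq1$ define the window
\[
\Omega_K=\{i<j:\ M/K<ij\le KM\},
\]
and let $\eps_K=K^{\theta-1}+K^{1-2\theta}$. The number of ordered pairs with $ij\le z$ is asymptotic to $z\ln z$. Hence
\begin{equation}\label{tail}
\sum_{(i,j)\notin\Omega_K}y_{ij}\min(1,y_{ij})\lesssim\eps_KM\ell.
\end{equation}
Taking $K=1$, the total excess weight $\sum(w_{ij}-1)_+$ has mean $O(M\ell)$. So the number of links is $E_N\sim\kappa N/2$. Also, for $v>M$ we have $\E'(s_v-k_v)\lesssim(M/v)^{2\theta}$, which yields
\begin{equation}\label{few}
\E'\,\#\{v:k_v\ne s_v\}\lesssim M.
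\end{equation}

Fix $K$, and call the vertices $i\le KM$ {\it hubs}. Let $t_0=\lceil N^{1-\delta/2}\rceil$ and $\zeta_i=s_i(t_0)(i/t_0)^\theta$. By (\ref{mom}), all moments of $\zeta_i$ on $\{\tau>t_0\}$ are bounded uniformly in $i$ and $N$.

{\bf Lemma 3.} (a) For some $c>0$, outside an event of probability $o(1)$, all hubs satisfy $|s_i(t)(i/t)^\theta-\zeta_i|\le N^{-c}$ for $t_0\le t\le N$, $t<\tau$.

(b) The limit $\chi_i=\lim_ts_i(t)/t^\theta$ exists and is positive almost surely.

(c) For finitely many distinct hubs whose labels tend to infinity, the $\zeta_i$ converge in law to independent Gamma$(m,1)$ variables.

{\it Proof.} Start at a time $t<\tau$ with $s_i(t)=s$. Divide $s_i(u)$ by the product of its mean one-step growth factors, which is $(u/t)^\theta(1+O(t^{-\nu}))$. This gives a martingale $Z$, which we stop at $\tau$. For $p\ge2$ its increments have conditional $p$th absolute moments $\lesssim(s_i(u)/u)(t/u)^{p\theta}$. Rosenthal's inequality \cite{HH} bounds $\E\sup|Z-s|^p$ by a constant times
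\[
\E\Big(\sum_u\mathrm{Var}(\Delta Z_u|\F_u)\Big)^{p/2}+\sum_u\E|\Delta Z_u|^p.
\]
By (\ref{mom}) and Minkowski's inequality this is $O(s^{p/2})$ for even $p$. So, given $\F_t$,
\begin{equation}\label{dev}
\Big\|\sup_{t\le u<\tau}\big|s_i(u)(t/u)^\theta-s\big|\Big\|_p\lesssim s^{1/2}+t^{-\nu}s.
\end{equation}
For (a), take $t=t_0$, multiply by $(i/t_0)^\theta$, and use a union bound with large $p$. For (b), the martingale converges. Also $s_i(t)\to\infty$ by the conditional Borel-Cantelli lemma, since $\sum_t1/S_t=\infty$. Applying (\ref{dev}) at large $t$ then excludes a zero limit. For (c), Eq.~(\ref{path}) makes the variables $s_i(\lfloor hi\rfloor)-m$ asymptotically independent with law $\pi_n(1/h)$. After multiplication by $h^{-\theta}$, this law tends to Gamma$(m,1)$ as $h\to\infty$. By (\ref{dev}), the remaining error is $O(h^{-\theta/2})+o(1)$. $\square$

Generate the reinforcements by comparing independent uniform variables $U_{ij}(t)$ with $q_{ij}(t)$. On the event in Lemma 3(a), for $(i,j)\in\Omega_K$ and $t_0\le t<N$, the probability $q_{ij}(t)$ lies between the $\F_{t_0}$-measurable values
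\[
q^\pm_{ij}(t)=(1\pm o(1))\frac{2W}{\kappa^2}\,\frac{\zeta_i^\pm\zeta_j^\pm}{(ij)^\theta}\,t^{2\theta-2},
\]
where $\zeta^\pm=(\zeta\pm N^{-c})_+$. Let $n^\pm_{ij}$ count the steps in this range with $U_{ij}(t)\le q_{ij}^\pm(t)$. Then
\begin{equation}\label{sand}
n^-_{ij}\le w_{ij}(N)\le n^+_{ij}+w_{ij}(t_0).
\end{equation}
The two bounds differ by $o(1)$ in mean, uniformly on $\Omega_K$, because $\E'w_{ij}(t_0)\lesssim(t_0/N)^{2\theta-1}y_{ij}$. Given $\F_{t_0}$, the counts for different pairs are independent. Each is a sum of Bernoulli variables with vanishing parameters, and so is asymptotically Poisson with mean
\[
\Lambda_{ij}=\zeta_i\zeta_jy_{ij}/\kappa.
\]

Two uniformly chosen pairs in $\Omega_K$ have, with probability tending to one, four distinct labels that all diverge. Lemma 3(c), the moment bounds and Chebyshev's inequality therefore give a law of large numbers. For continuous $\varphi\ge0$ of polynomial growth,
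\[
\frac{2}{M\ln M}\sum_{\Omega_K}\varphi(\Lambda_{ij})\to\int_{1/K}^K\E\,\varphi\Big(\frac{\xi\xi'}{\kappa z^\theta}\Big)dz,
\]
where $\xi,\xi'$ are independent Gamma$(m,1)$ variables. Substitute $y=\xi\xi'/(\kappa z^\theta)$ and use $\E\xi^{1+\delta}=B$. Letting $N\to\infty$ and then $K\to\infty$, we obtain
\begin{equation}\label{lln}
\frac{N^\delta}{\ell}\,\frac{2}{\kappa N}\sum_{\Omega_K}\varphi(\Lambda_{ij})\to A\int_0^\infty\frac{\varphi(y)}{y^{2+\delta}}\,dy.
\end{equation}

{\it Strength-degree relation and weight distribution.}---These estimates determine both quantities.

{\bf Theorem 1.} For constant $W$ and any sequence $i=i(N)\le N$, we have $k_i/s_i\to1$. If $i=o(M)$, then
\begin{equation}\label{ks}
1-\frac{k_i}{s_i}\sim\frac{B\,\Gamma(1-\delta)}{\kappa\delta}\Big(\frac{s_i}{S}\Big)^{\delta}.
\end{equation}
The limiting degree distribution is (\ref{Ps}). For each fixed $w\ge2$, the fraction of links of weight $w$ satisfies
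\begin{equation}\label{Pw}
P_N(w)\sim A\,\frac{\Gamma(w-1-\delta)}{w!}\,N^{-\delta}\ln N.
\end{equation}

{\it Proof.} Let $J=M/i\to\infty$, and write $s_i-k_i=\sum_j(w_{ij}-1)_+$. By (\ref{w}), the terms outside $J/K<j\le KJ$ have total mean $\lesssim\eps_KJ$. For the others use (\ref{sand}). A Poisson variable $n$ of mean $y$ has $\E(n-1)_+=\psi(y)=y-1+e^{-y}$. The law of large numbers above also holds for sums over $j$ alone, uniformly for $\zeta_i$ in compact sets. By Lemma 3(b,c), $\zeta_i$ stays away from $0$ and $\infty$ in probability. Therefore
\begin{align*}
s_i-k_i&\sim JB\Big(\frac{\zeta_i}\kappa\Big)^{1+\delta}(1+\delta)\int_0^\infty\frac{\psi(y)}{y^{2+\delta}}dy\\
&=JB\Big(\frac{\zeta_i}\kappa\Big)^{1+\delta}\frac{\Gamma(1-\delta)}\delta.
\end{align*}
Since $J(\zeta_i/\kappa)^{1+\delta}\sim Nx_i^{1+\delta}$ and $s_i\sim\kappa Nx_i$, this is (\ref{ks}). If $i$ is of order $M$, then $s_i-k_i$ is tight and $s_i\to\infty$. If $i/M\to\infty$, then $\Prob(k_i=s_i)\to1$. The degree law follows from (\ref{few}).

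For (\ref{Pw}), Eqs.~(\ref{w}) and (\ref{tail}) dispose of the pairs outside $\Omega_K$. Inside it, use (\ref{sand}), Chebyshev's inequality given $\F_{t_0}$, and (\ref{lln}) with $\varphi(y)=e^{-y}y^w/w!$. $\square$

Thus $\beta=1$ and $\gamma=\alpha$. Almost all links have weight one, and the law of the others has a tail with exponent $2+\delta=\alpha$ as well.

{\it Clustering.}---Let $\mu(u)=(1-u^{2\theta-1})/(1-u^\theta)$, and define
\begin{gather*}
I_n(u)=\frac{m(m-1)u^{2\theta-2}+2mn\,u^{\theta-1}\mu+n(n-1)\mu^2}{(m+n)(m+n-1)},\\
I=\int_0^1\sum_{n\ge0}\pi_n(u)I_n(u)\,du.
\end{gather*}
The constant $I$ is positive, and finite because $I_n(u)\le u^{2\theta-2}$.

{\bf Theorem 2.} For constant $W$,
\begin{equation}\label{C}
C_N\sim\frac{A\,I\,\Gamma(1-\delta)}{\delta}\,N^{-\delta}\ln N.
\end{equation}

{\it Proof.} We must evaluate $\sum_vc_v$ on the scale $M\ell$. Each of the $s_v$ units of weight at $v$ has a partner at its other end. Let $\tilde c_v$ be the fraction of pairs of units whose partners are distinct and linked. It equals $c_v$ when $k_v=s_v$. By (\ref{few}), replacing $\sum_vc_v$ by $\sum_{v>M}\tilde c_v$ costs only $O(M)$ in mean.

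We first remove the negligible terms. Use $\binom{s_v(N)}2^{-1}\le4/s_v(N)^2$, and divide each unit gained after birth by the strength of $v$ at that step. By Lemma 2, the units with partner $i$ then contribute a factor $\lesssim i^{-\theta}v^{\theta-1}$, summed over all times. So a pair $i,j$ contributes to $\E'\tilde c_v$ at most a constant times
\[
v^{2\theta-2}(ij)^{-\theta}\min(1,y_{ij}).
\]
By (\ref{tail}), the vertices $v\le\eps N$ contribute $O(\eps^{2\theta-1}M\ell)$, and the pairs outside $\Omega_K$ contribute $O(\eps_KM\ell)$. For fixed $\eps$ and $K$, the remaining pairs of units number $O(M\ell)$ in mean, by (\ref{w}). Vertices with $s_v(N)>m+R$ thus contribute $O(R^{-2}M\ell)$. A double gain in one step after birth carries an extra factor $O(1/N)$ in Lemma 2, and can be ignored.

Let $X_v$ be what remains of $\tilde c_v$, with the link $ij$ declared present when a chosen one of the two bounds in (\ref{sand}) is positive. The true sum lies between the two resulting versions of $\sum_vX_v$. Condition on the $\sigma$-field $\mathcal H$ generated by $\F_{t_0}$ and the variables $U_{ij}(t)$ of all pairs of hubs. This fixes the declared links. It does not change the transition probabilities of a vertex $v=uN>\eps N$, which is not a hub and is born after $t_0$. So (\ref{path}) applies, with the hub shares bounded by Lemma 3(a).

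Put $\hat x_i=\zeta_ii^{-\theta}N^{\theta-1}/\kappa$. Up to factors $1+o(1)$ and the replacement of $\zeta_i$ by $\zeta_i^\pm$, a choice at birth reaches $i$ with probability $\hat x_iu^{\theta-1}$. A unit gained at time $zN$ reaches $i$ with probability $\hat x_iz^{\theta-1}(2\theta-1)/\theta$. Given $n$ gains, Eq.~(\ref{path}) makes their unordered rescaled times independent, with density $\theta z^{\theta-1}/(1-u^\theta)$ on $[u,1]$. The last probability therefore averages to $\hat x_i\mu(u)$. Summing over pairs of units, $\E[X_v|\mathcal H]$ is bounded above and below by
\[
(1+o(1))\sum_{n\le R}\pi_n(u)I_n(u)\sum_{\Omega_K}2\hat x_i^\pm\hat x_j^\pm\,\mathbf 1\{ij\text{ present}\}.
\]
Now $\hat x_i\hat x_j=\Lambda_{ij}/(\kappa N)$. By the Poisson approximation, all versions of the last sum are asymptotic to $(2/\kappa N)\sum_{\Omega_K}\Lambda_{ij}(1-e^{-\Lambda_{ij}})$.

For $v\ne v'$, Eq.~(\ref{path}) bounds $\E[X_vX_{v'}|\mathcal H]$ by $1+o(1)$ times the product of the two upper bounds. Since $X_v\le1$ and $M\ell\to\infty$, Chebyshev's inequality shows that $\sum_vX_v$ is asymptotic to its conditional mean. Let $R\to\infty$, then $K\to\infty$ and $\eps\to0$. Equation (\ref{lln}) and $\int_0^\infty(1-e^{-y})y^{-1-\delta}dy=\Gamma(1-\delta)/\delta$ give (\ref{C}). $\square$

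These corrections are very slow when $W\gg m$. For $m=3$ and $W=30$, the factor $N^{-\delta}\ln N$ does not begin to fall until $N=e^{21}\approx10^9$. Likewise, (\ref{ks}) bends a log-log plot of $s$ against $k$ upwards. This suggests why simulations with a few thousand vertices show a plateau in $C$ and an apparent $\beta>1$. We do not claim that the limiting formulas are accurate at such sizes.

{\it Assortativity.}---Newman's coefficient \cite{Newman} can be written as
\[
r_N=\frac{4E_N\sum_{\text{links }ij}k_ik_j-(\sum_ik_i^2)^2}{2E_N\sum_ik_i^3-(\sum_ik_i^2)^2}.
\]

{\bf Theorem 3.} For constant $W$,
\begin{equation}\label{r}
N^{\delta/(1+\delta)}\,r_N\to-\frac{(\sum_i\chi_i^2)^2}{\kappa\sum_i\chi_i^3},
\end{equation}
and the limit is almost surely finite and negative.

{\it Proof.} For fixed $i$, Theorem 1 and Lemma 3(b) give $k_i/N^\theta\to\chi_i>0$. For $p=2,3$, the bound $\E's_i(N)^p\lesssim(N/i)^{p\theta}$ is summable in $i$ after division by $N^{p\theta}$. So $N^{-p\theta}\sum_ik_i^p\to\sum_i\chi_i^p\in(0,\infty)$. By Lemma 2 and (\ref{tail}),
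\[
\E'\sum_{\text{links}}s_is_j\lesssim N\sum_{i<j}y_{ij}\min(1,y_{ij})\lesssim NM\ell.
\]
The first term of the numerator is thus $O(N^{3-\delta}\ell)$ in probability. It is negligible against $N^{4\theta}$, because $4\theta-3+\delta=(2\theta-1)^2/\theta>0$. In the denominator, the first term dominates since $1+3\theta>4\theta$. Finally, $2E_N\sim\kappa N$ and $1-\theta=\delta/(1+\delta)$. $\square$

{\it Growing traffic.}---Since no constant $W$ sustains clustering, we now let the growth accelerate, in the spirit of Ref.~\cite{DMacc}.

{\bf Theorem 4.} Under (\ref{hyp}),
\begin{equation}\label{main}
C_N\to\frac{\Gamma(1+\lambda)^2}{\Gamma(1+2\lambda)}\quad\text{if }\lambda<\infty,
\end{equation}
and $C_N\to0$ if $\lambda=\infty$. For $\lambda<\infty$, the limiting degree distribution is $m/[k(k+1)]$, $k\ge m$.

{\it Proof.} Fix small $\eps,\sigma>0$. The vertices $v\le\eps N$ contribute at most $\eps$ to $C_N$. We find the ages of the neighbors of the other vertices, and then decide which neighbors are linked.

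(1) Fix $0<z<1$, and let $F_t$ be the total share of the vertices $i\le N^z$. By (\ref{dx}), its mean increment is $-mF_t/S_t+O(D_t/S_t+\ell^2/t^2)$, and its conditional variance is $O(\ell^2/t^2)$. By Lemma 1(b) and Doob's inequality, the errors accumulated from time $N^z$ to $N$ vanish uniformly. Summation by parts gives
\[
F_t=\prod_{N^z\le u<t}(1-m/S_u)+o(1).
\]
In this range $u\ln u\cdot m/S_u\to\lambda$. Hence $F_t\to z^\lambda$ uniformly on $\eps N\le t\le N$, with $z^\infty=0$.

(2) With probability tending to one, $s_i(t)\le N^\sigma t/i$ for all $i\le t\le N$. For $i\le N^{\sigma/2}$ this follows from $S_t=O(t\ln t)$. For larger $i$ it follows from (\ref{mom}), since Lemma 1(b) gives $G_t/G_i\le N^{o(1)}t/i$. Stop the process if the bound fails. The elementary events on a pair $ij$ then have deterministic probability bounds with sum at most $N^{1+3\sigma}/(ij)$. These bounds multiply for distinct pairs, by successive conditioning. So the mean number of triangles $vij$ with $v>\eps N$ and $ij\ge N^{1+10\sigma}$ is
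\[
\lesssim N^{2+9\sigma}\sum_{ij\ge N^{1+10\sigma}}(ij)^{-2}\lesssim N^{1-\sigma}\ell=o(N).
\]

If $\lambda=\infty$, take $z=3/4$ and $\sigma=1/20$. By (\ref{path}) and step (1), all but $o(N)$ of the vertices $v>\eps N$ have only neighbors with labels above $N^{3/4}$. By step (2), only $o(N)$ of these lie in a triangle. Thus $C_N\to0$. From now on, $\lambda<\infty$.

(3) Call $i\le\eps N$ weak if $s_i<N^{1-\sigma}/i$ at time $\lceil\eps N\rceil$. The weak vertices then have total strength $O(N^{1-\sigma}\ell)$. Their total strength divided by $G_t$ is a supermartingale, and $G_N/G_{\lceil\eps N\rceil}$ is tight. So their share remains $o(1)$ up to time $N$. Two vertices that are not weak and have $ij\le N^{1-3\sigma}$ satisfy $s_is_j\ge N^{1+\sigma}$. While $S_t=O(N\ell)$, they have $q_{ij}\gtrsim N^{\sigma-1}/\ell$ at each of the remaining steps. A union bound shows that, with probability tending to one, all such pairs are linked by time $N$.

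(4) Now $\theta\to1$ in (\ref{path}), so a vanishing fraction of the gains of $v>\eps N$ comes from newcomers. The number of its partners is tight. They are distinct with probability tending to one, because $\max_ix_i\to0$. This gives the degree law, which is (\ref{Ps}) with $\delta=0$. By step (1), the values $z=\ln i/\ln N$ of the partners are asymptotically independent with distribution function $z^\lambda$, whatever their number. The same holds jointly for two vertices $v$.

By steps (2) and (3), two partners are linked exactly when $z+z'<1$. For a uniformly chosen $v>\eps N$, the exceptions have a probability that vanishes as $N\to\infty$ and then $\sigma\to0$. The values $c_v$ of two random such vertices are therefore asymptotically independent, with mean
\[
\int_0^1\lambda z^{\lambda-1}(1-z)^\lambda dz=\frac{\Gamma(1+\lambda)^2}{\Gamma(1+2\lambda)}.
\]
Chebyshev's inequality and $\eps\to0$ finish the proof. $\square$

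The limit (\ref{main}) decreases continuously from $1$ to $0$ as $\lambda$ increases. For example, $W_t=\frac m2\ln t$ gives $C=\frac12$ for every $m\ge2$ and every initial graph.

In conclusion, strength coupling at a constant traffic rate makes the weights between hubs asymptotically Poisson with mean $s_is_j/S$. The degree and strength exponents then coincide, and the nonlinear strength-degree relation, the clustering and the assortativity all fade with size, at the rates found above. Logarithmically growing traffic spreads the total strength over all scales of vertex age. Two neighbors of a typical vertex are then linked with a finite and exactly known probability, while the degree exponent takes the borderline value $2$. Traffic growing faster than $\ln t$ is not covered by our proofs, and we leave it open.

\begin{thebibliography}{99}
\bibitem{air} A. Barrat, M. Barth\'elemy, R. Pastor-Satorras, and A. Vespignani, Proc. Natl. Acad. Sci. USA {\bf 101}, 3747 (2004).
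\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).
\bibitem{BBV} A. Barrat, M. Barth\'elemy, and A. Vespignani, Phys. Rev. Lett. {\bf 92}, 228701 (2004).
\bibitem{Wang} W.-X. Wang, B.-H. Wang, B. Hu, G. Yan, and Q. Ou, Phys. Rev. Lett. {\bf 94}, 188702 (2005); cond-mat/0501215.
\bibitem{Xie} Y.-B. Xie, W.-X. Wang, and B.-H. Wang, Phys. Rev. E {\bf 75}, 026111 (2007).
\bibitem{DM} S. N. Dorogovtsev and J. F. F. Mendes, Europhys. Lett. {\bf 52}, 33 (2000).
\bibitem{CF} C. Cooper and A. Frieze, Random Struct. Algorithms {\bf 22}, 311 (2003).
\bibitem{ARS} C. Alves, R. Ribeiro, and R. Sanchis, arXiv:1901.02486; arXiv:2307.03732.
\bibitem{CB} P. Colomer-de-Sim\'on and M. Bogu\~n\'a, arXiv:1205.2877.
\bibitem{HJLS} R. van der Hofstad, A. J. E. M. Janssen, J. S. H. van Leeuwaarden, and C. Stegehuis, arXiv:1611.02950.
\bibitem{HLS} R. van der Hofstad, J. S. H. van Leeuwaarden, and C. Stegehuis, arXiv:1710.02027.
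\bibitem{HHLS} R. van der Hofstad, P. van der Hoorn, N. Litvak, and C. Stegehuis, arXiv:1712.08097.
\bibitem{SB} M. \'A. Serrano and M. Bogu\~n\'a, cond-mat/0501750; O. Sagarra {\it et al.}, arXiv:1404.3697.
\bibitem{HK} P. Holme and B. J. Kim, Phys. Rev. E {\bf 65}, 026107 (2002).
\bibitem{JM} E. Jacob and P. M\"orters, arXiv:1210.3830.
\bibitem{CHG} A. Catanzaro, R. van der Hofstad, and D. Garlaschelli, arXiv:2603.13159.
\bibitem{Mori} T. F. M\'ori, Combin. Probab. Comput. {\bf 14}, 339 (2005).
\bibitem{HH} P. Hall and C. C. Heyde, {\it Martingale Limit Theory and Its Application} (Academic Press, New York, 1980), Chap.~2.
\bibitem{Newman} M. E. J. Newman, Phys. Rev. E {\bf 67}, 026126 (2003).
\bibitem{DMacc} S. N. Dorogovtsev and J. F. F. Mendes, cond-mat/0009065.
\end{thebibliography}

\end{document}
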